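\documentclass[a4paper,reqno,oneside,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\rightrightarrows}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Crit}{\operatorname{Crit}}

\title[Morse cohomology of Lie groupoids]{A short proof of the Morse cohomology theorem for Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note we give a short proof of the theorem of Ortiz and Valencia that the Morse double complex of a compact Lie groupoid computes its Bott--Shulman--Stasheff cohomology. The only result on moduli spaces of flow lines that we use is the one needed to state the theorem, namely that the Austin--Braam operator is a differential. Applied to a product with a circle, it shows that integration over unstable manifolds is a cochain map. The groupoid structure is handled by a single lemma on Riemannian submersions. We also make explicit an orientation convention without which the statement fails.
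\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the computation of the cohomology of a Lie groupoid from the gradient flow of an invariant function. On a closed manifold, the critical points of a Morse function and the flow lines joining them form a complex which computes the cohomology of the manifold. In the presence of symmetries the critical points fill out submanifolds, as in the work of Bott \cite{Bo}. For this situation Austin and Braam \cite{AB} built a complex out of differential forms on the critical submanifolds. They proved an existence theorem, saying that their operator $\partial$ is well defined and squares to zero. They also proved a comparison theorem, saying that integration over unstable manifolds is a quasi-isomorphism $\Psi$ from the de Rham complex to theirs. Further developments include \cite{BuH,Z} and, for group actions, \cite{BHN}.

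Morse theory was carried over to orbifolds by Hepworth \cite{H} and by Cho and Hong \cite{CH}, and to Lie groupoids and differentiable stacks by Ortiz and Valencia \cite{OV}. The latter work culminates in \cite[Thm.~9.11]{OV}: the Austin--Braam complexes of the manifolds in the nerve of a compact Lie groupoid form a double complex which computes the Bott--Shulman--Stasheff cohomology. The only proof we know of has two parts. The first organizes critical sets, stable and unstable manifolds and moduli spaces into groupoids and simplicial manifolds \cite[ss.~8, 9]{OV}. The second is the comparison theorem of \cite{AB}, quoted at each level of the nerve. That theorem in turn rests on Stokes' formula for compactified unstable manifolds, whose corner structure needs a construction of its own; see \cite{BuH,Bon}.

Our aim is to shorten both parts. We replace the first by one observation: a Riemannian submersion maps the unstable manifold of each critical point diffeomorphically onto that of its image. For the second, we consider the function $f\sin^2\theta$ on the product with a circle. The map $\Psi$ is a block of the Austin--Braam operator of this function, and the identity $\Psi d=\partial\Psi$ is a block of the identity $\partial^2=0$. What remains is the Thom isomorphism and the five lemma. Thus we use neither the comparison theorem of \cite{AB} nor any lemma of \cite{OV}, and we need no compactified unstable manifolds, groupoids of flow lines or spectral sequences. We do quote the existence theorem of \cite{AB}, without which the double complex is not defined.

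Several ingredients have precedents. Reading a continuation map off the Morse differential of a product with a circle is a device due to Po\'zniak; see \cite[s.~4.2]{W}. Comparison with a constant function is used for other Morse--Bott models in \cite{BH,Z}. Reducing to the Thom isomorphism through a filtration is classical \cite{Bo,AB}. The closest work on manifolds is that of Burghelea and Haller \cite{BuH}, who use orientation bundles as we do and deduce $\partial^2=0$ from $\Psi d=\partial\Psi$. We run this implication backwards.

Here is the plan. In Section~\ref{S:2} we fix conventions and state the results we quote. In Section~\ref{S:3} we prove Propositions~\ref{Chain} and~\ref{Quasi}, which say that $\Psi$ is a cochain map and a quasi-isomorphism. Section~\ref{S:4} contains Lemma~\ref{Natural} on Riemannian submersions. In Section~\ref{S:5} we assemble the double complex and obtain the main result, Theorem~\ref{Main}. The argument in \cite{OV} tacitly uses that the groupoid preserves the orientations of the negative normal bundles, and Example~\ref{Reflection} shows that the statement is false as printed if this is not understood. Theorem~\ref{Main} is the statement of \cite{OV} when the orientations are preserved, and it includes the required signs when they are not.

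\section{Preliminaries}\label{S:2}

This section collects the definitions and the known results on which the proof depends. Components of a manifold may have different dimensions, and $\Omega_c$ denotes compactly supported forms.

\subsection{Morse--Bott functions}

Let $(N,\eta)$ be a closed Riemannian manifold. A function $f:N\to\R$ is \textbf{Morse--Bott} if $\Crit(f)$ is a submanifold and the Hessian $\mathcal H(f)$ is non-degenerate on its normal bundle $\nu$. The eigenspaces of the Hessian split this bundle as $\nu_-\oplus\nu_+$. The rank of $\nu_-$ is the \textbf{index}, and $S_i$ denotes the set of critical points of index $i$.

Let $\Phi_\tau$ be the flow of $X=-\nabla f$. Every $y\in N$ has \textbf{endpoints}
$$u(y)=\lim_{\tau\to-\infty}\Phi_\tau(y),\qquad l(y)=\lim_{\tau\to+\infty}\Phi_\tau(y)$$
in $\Crit(f)$. For $S\subseteq\Crit(f)$ we put $W^u(S)=u^{-1}(S)$ and $W^s(S)=l^{-1}(S)$. We shall use two classical facts.

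\begin{itemize}
\item \textbf{The stable manifold theorem} \cite[Prop.~3.2, Thm.~A.9]{AB}. If $S$ is a union of critical components in one level of $f$, then $W^u(S)$ is an embedded submanifold and $u:W^u(S)\to S$ is a smooth locally trivial bundle. The fiber $W^u(x)$ over a point of index $i$ is diffeomorphic to $\R^i$ and is tangent to $\nu_-$ at $x$. The analogous statement holds for $W^s(S)$, $l$ and $\nu_+$.
\item \textbf{The Thom isomorphism} \cite[s.~6]{BT}. If $u:W\to S$ is a locally trivial bundle with oriented fiber $\R^i$ over a closed manifold, then integration along the fibers $u_*:\Omega^\bullet_c(W)\to\Omega^{\bullet-i}(S)$ is a quasi-isomorphism. (The usual proof, by the Poincar\'e lemma and Mayer--Vietoris, needs no linear structure on the fibers.)
\end{itemize}
Our sign convention for fiber integrals is $u_*(u^*\alpha\wedge\beta)=\alpha\wedge u_*\beta$.

\subsection{The Austin--Braam complex}

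\begin{definition}
A triple $(N,f,\eta)$ as above is \textbf{admissible} if $N$, all $S_i$ and all $\nu_-(S_i)$ are orientable, and $W^u(x)$ is transverse to $W^s(S_k)$ for every critical point $x$ and every $k$.
\end{definition}

For $x\in S_i$ the intersection $W^u(x)\cap W^s(S_k)$ then has dimension $i-k$, so it can contain a non-constant flow line only if $i>k$. Hence the weak self-indexing condition imposed in \cite{AB,OV} is automatic. For $i>k$ consider the \textbf{moduli space of flow lines}
$$\M(S_i,S_k)=\big(W^u(S_i)\cap W^s(S_k)\big)/\R,$$
with its endpoint maps $u$ and $l$, and write $\M(x,S_k)$ for the fiber of $u$ over $x$.

Choose orientations of the bundles $\nu_-(S_i)$. They orient each $W^u(x)$ and the normal bundle of each $W^s(S_k)$. We orient $\M(x,S_k)$ by the rule
\begin{equation}\label{eq:orientation}
TW^u(x)\cong T\M(x,S_k)\oplus\R X\oplus\nu(W^s(S_k)).
\end{equation}
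For $\alpha\in\Omega^j(S_k)$ set $\partial_0\alpha=d\alpha$ and, using $\M(S_{k+r},S_k)$ for $r\geq1$,
\begin{equation}\label{eq:AB}
\partial_r\alpha=(-1)^ju_*l^*\alpha\in\Omega^{j-r+1}(S_{k+r}).
\end{equation}

\begin{theorem}[{Existence of the complex, \cite[s.~3]{AB}}]\label{Existence}
For an admissible triple the maps $u:\M(S_i,S_k)\to S_i$ are smooth locally trivial bundles, the integrals \eqref{eq:AB} converge absolutely and define smooth forms, and $\partial=\sum_{r\geq0}\partial_r$ satisfies $\partial^2=0$.
\end{theorem}

\begin{remark}
Since orientation conventions vary, we record how the signs match ours. Write $A_r$ for $u_*l^*$ in \eqref{eq:AB}. In the boundary of $\M(x,S_k)$, rule \eqref{eq:orientation} gives the sign $(-1)^{a-1}$ to the once-broken lines whose first piece lowers the index by $a$. Stokes' formula therefore reads
$$A_rd\alpha-dA_r\alpha=\sum_{a+b=r,\ a,b\geq 1}(-1)^{j+b+1}A_aA_b\alpha,$$
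which is the equation $\partial^2=0$.
\end{remark}

Reversing the orientation of $\nu_-$ over one critical component changes the sign of the operators $\partial_r$, $r\geq1$, that enter or leave it. So, if $o_i$ denotes the flat orientation line bundle of $\nu_-(S_i)$, the \textbf{Austin--Braam complex}
$$C^p(N)=\bigoplus_{i+j=p}\Omega^j(S_i;o_i),\qquad \partial:C^p(N)\to C^{p+1}(N),$$
does not depend on the orientations. Whenever these have been chosen we use them to trivialize the $o_i$.

\subsection{Lie groupoids}\label{S:2.3}

Let $G\rr M$ be a proper Lie groupoid with $M$ compact. The spaces $G^{(n)}$ of strings of $n$ composable arrows, with $G^{(0)}=M$, are closed manifolds. The face maps $d^n_k:G^{(n)}\to G^{(n-1)}$, $0\leq k\leq n$, are submersions satisfying the simplicial identities. The \textbf{Bott--Shulman--Stasheff cohomology} $H^\bullet_{dR}(G)$ is the total cohomology of the double complex $\Omega^\bullet(G^{(\bullet)})$, with differentials $d$ and $\delta=\sum_k(-1)^k(d_k^n)^*$.

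A function $f:M\to\R$ is \textbf{basic} if it is constant on orbits. Evaluating it at any vertex of a string gives functions $F_n:G^{(n)}\to\R$ with $F_0=f$ and $F_n=F_{n-1}\circ d^n_k$ for all $k$. One calls $F_1$ a \textbf{Morse Lie groupoid morphism} if the critical orbits of $f$ are non-degenerate. They are then isolated and finite in number, so $f$ is Morse--Bott.

As in \cite{OV}, we fix groupoid metrics $\eta^{(n)}$ on the manifolds $G^{(n)}$ in the sense of del Hoyo and Fernandes \cite{dHF}. All we use about them is that every face map is a Riemannian submersion.

\section{Integration over unstable manifolds}\label{S:3}

Throughout this section $(N,f,\eta)$ is an admissible triple. Our goal is to study the \textbf{integration map}
$$\Psi:\Omega^p(N)\to C^p(N),\qquad \Psi\omega=\sum_iu_*\big(\omega|_{W^u(S_i)}\big).$$
Like $\partial$, it is independent of the orientations once its values are read in the bundles $o_i$.

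\subsection{The product with a circle}

\begin{proposition}\label{Chain}
The integrals defining $\Psi$ converge absolutely to smooth forms, and $\Psi d=\partial\Psi$.
\end{proposition}

\begin{proof}
Adding a constant, we may assume that $f>0$. On $\widehat N=N\times\R/2\pi\mathbb Z$ consider
$$\widehat f=f\sin^2\theta,\qquad \widehat\eta=\eta+f\,d\theta^2.$$
The negative gradient is
$$\widehat X=(\sin^2\theta)\,X-(\sin2\theta)\,\partial_\theta.$$
The critical set consists of the minima $N\times\{0,\pi\}$, with Hessian $2f\,d\theta^2$, and of the manifolds $S_i\times\{\pm\pi/2\}$, with Hessian $\mathcal H(f)-2f\,d\theta^2$. Thus $\widehat f$ is Morse--Bott. We orient the negative normal bundle of $S_i\times\{\pm\pi/2\}$ as $\nu_-(S_i)\oplus\R(-\partial_\theta)$, and we orient the zero bundle over the minima positively.

The flow lines of $\widehat X$ are the curves $(\Phi_{\sigma(\tau)}(y),\theta(\tau))$, where
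$$\dot\theta=-\sin2\theta,\qquad \sigma(\tau)=\int_0^\tau\sin^2\theta(\tau')\,d\tau'.$$
If $0<\theta(0)<\pi$, then $\theta\to\pi/2$ and $\sigma\to-\infty$ as $\tau\to-\infty$. Hence
\begin{align*}
W^u(x,\pi/2)&=W^u(x)\times(0,\pi),\\
W^s(S_k\times\{\pi/2\})&=W^s(S_k)\times\{\pi/2\},
\end{align*}
and symmetrically at $-\pi/2$. These manifolds are transverse, and the stable manifolds of the minima are open. So $(\widehat N,\widehat f,\widehat\eta)$ is admissible, and Theorem~\ref{Existence} provides a differential $\widehat\partial$. We compute two of its blocks.

\emph{From $\theta=\pi/2$ to itself.} The flow lines inside $N\times\{\pi/2\}$ are those of $X$. Their moduli spaces keep their orientations, because the new vector $-\partial_\theta$ comes last on both sides of \eqref{eq:orientation}. This block is therefore $\partial$.

\emph{From $\theta=0$ to $\theta=\pi/2$.} A flow line descending from $S_i\times\{\pi/2\}$ to $N\times\{0\}$ crosses $\theta=\pi/4$ exactly once. This identifies the moduli space of such lines with $W^u(S_i)$, as a bundle over $S_i$. At the crossing we have $\widehat X\equiv-\partial_\theta$ modulo $TW^u(x)$, so \eqref{eq:orientation} gives each fiber $W^u(x)$ its own orientation. For $\theta(0)=\pi/4$ we have $\tan\theta(\tau)=e^{-2\tau}$. Hence the lower endpoint map is $\Phi_c$, where
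$$c=\int_0^\infty\frac{d\tau}{1+e^{4\tau}}<\infty.$$
Now $\Phi_c$ restricts to an orientation-preserving diffeomorphism of every fiber $W^u(x)$, so it does not change fiber integrals. This block therefore sends $\omega\in\Omega^p(N\times\{0\})$ to $(-1)^p\Psi\omega$, which proves the first assertion.

The cochain $\widehat\partial\omega$ consists of $d\omega$ at $\theta=0$, of $(-1)^p\Psi\omega$ at $\theta=\pi/2$, and of a third part at $\theta=-\pi/2$. No flow line joins $\theta=\pi/2$ to $\theta=-\pi/2$. Thus the part of $\widehat\partial^{\,2}\omega=0$ lying at $\theta=\pi/2$ is
\[(-1)^{p+1}\Psi d\omega+(-1)^p\partial\Psi\omega=0.\qedhere\]
\end{proof}

\subsection{Critical levels}

The next lemma is a standard form of the Poincar\'e lemma.

\begin{lemma}\label{Restriction}
Let $\iota:W\hookrightarrow U$ be an embedded submanifold which is closed as a subset. Then $\iota^*:\Omega_c(U)/\Omega_c(U\setminus W)\to\Omega_c(W)$ is a quasi-isomorphism.
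\end{lemma}

\begin{proof}
Take a tubular neighborhood $q:T\to W$. Pulling back by $q$ and cutting off shows that $\iota^*$ is onto, so we must show that its kernel is acyclic. The radial homotopy operator $h$ on $T$ satisfies $1-q^*\iota^*=dh+hd$ and $\iota^*h=0$, and it preserves the property of vanishing near a given point of $W$.

A cocycle in the kernel is represented by some $\omega\in\Omega_c(U)$ such that $\iota^*\omega=0$ and $d\omega$ vanishes near $W$. Then $\omega=dh\omega$ near $W$. Choose $\chi\in C_c^\infty(T)$ equal to $1$ near the compact set $W\cap\operatorname{supp}\omega$, and put $\beta=\chi\,h\omega$. We have $\beta=h\omega$ near $W$, since both forms vanish near $W\setminus\operatorname{supp}\omega$. Hence $\iota^*\beta=0$ and $\omega-d\beta\in\Omega_c(U\setminus W)$.
\end{proof}

\begin{proposition}\label{Quasi}
The map $\Psi:\Omega^\bullet(N)\to C^\bullet(N)$ is a quasi-isomorphism.
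\end{proposition}

\begin{proof}
Let $c_1<\dots<c_m$ be the critical values of $f$ and put
$$Z_a=\Crit(f)\cap f^{-1}(c_a),\qquad U_a=\bigcup_{b\geq a}W^u(Z_b).$$
These sets $U_a$ are open, because $U_1=N$ and $U_{a+1}=\bigcup_\tau\Phi_\tau(\{f>c_a\})$. So $W^u(Z_a)=U_a\setminus U_{a+1}$ is closed in $U_a$.

Let $C_a\subseteq C(N)$ consist of the cochains supported on $\bigcup_{b\geq a}Z_b$. As $f$ decreases strictly along non-constant flow lines, $\partial_rC_a\subseteq C_{a+1}$ for $r\geq1$. Hence $C_a$ is a subcomplex, and $C_a/C_{a+1}$ is the de Rham complex of $Z_a$, shifted on each component by the index.

The map $\Psi$ sends $\Omega_c(U_a)$ into $C_a$, and the induced map on successive quotients is the composition
$$\Omega_c(U_a)/\Omega_c(U_{a+1})\xrightarrow{\ \iota^*\ }\Omega_c(W^u(Z_a))\xrightarrow{\ u_*\ }C_a/C_{a+1}.$$
The first arrow is a quasi-isomorphism by Lemma~\ref{Restriction}, and the second by the Thom isomorphism. Starting from $\Omega_c(U_{m+1})=0=C_{m+1}$, the five lemma and descending induction show that $\Psi:\Omega_c(U_a)\to C_a$ is a quasi-isomorphism for every $a$. The case $a=1$ is the claim.
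\end{proof}

\section{Morse--Smale dynamics and Riemannian submersions}\label{S:4}

Everything we need to know about the face maps of a nerve is contained in the following statement, in which no groupoid appears.

\begin{lemma}\label{Natural}
Let $(N,f,\eta)$ be admissible, let $\pi:(N',\eta')\to(N,\eta)$ be a Riemannian submersion with $N'$ closed and orientable, and put $f'=f\circ\pi$. Then $(N',f',\eta')$ is admissible, its critical manifolds are $S_i'=\pi^{-1}(S_i)$, and $d\pi$ identifies $\nu_-(S_i')$ with $\pi^*\nu_-(S_i)$. The resulting pullback $\pi^*:C(N)\to C(N')$ satisfies
$$\partial\pi^*=\pi^*\partial\qquad\text{and}\qquad\Psi\pi^*=\pi^*\Psi.$$
\end{lemma}

\begin{proof}
We have $\Crit(f')=\pi^{-1}\Crit(f)$, and on this set $\mathcal H(f')=\pi^*\mathcal H(f)$. Since $d\pi$ is an isometry on horizontal vectors, it follows that $f'$ is Morse--Bott, that $S_i'=\pi^{-1}(S_i)$, and that $d\pi$ identifies $\nu_\pm(S_i')$ with $\pi^*\nu_\pm(S_i)$. In particular $\nu_-(S'_i)$ and $\nu(S_i')$ are orientable. So is $S_i'$, because $N'$ is. We give $\nu_-(S_i')$ the orientation pulled back from $\nu_-(S_i)$.

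The gradient of $f'$ is the horizontal lift of that of $f$. Thus $\pi$ commutes with the flows and with the endpoint maps, and $W^s(S_k')=\pi^{-1}W^s(S_k)$. For $x'\in S_i'$ and $x=\pi(x')$ we claim that
\begin{equation}\label{eq:fiber}
\pi:W^u(x')\to W^u(x)
\end{equation}
is an orientation-preserving diffeomorphism. Its differential at $x'$ is the above identification of the fibers of $\nu_-$, so it is an orientation-preserving diffeomorphism between neighborhoods of $x'$ and $x$. The backward flow commutes with $\pi$ and carries any finite subset of either manifold into the corresponding neighborhood. Hence \eqref{eq:fiber} is injective, surjective and everywhere an orientation-preserving local diffeomorphism, as claimed.

It follows that $\pi|_{W^u(x')}$ is transverse to $W^s(S_k)$. This means that $W^u(x')$ is transverse to $\pi^{-1}W^s(S_k)=W^s(S_k')$, so the new triple is admissible. It also follows that $\pi$ induces diffeomorphisms $\M(x',S_k')\to\M(x,S_k)$. They preserve orientations, because $d\pi$ preserves those of the other three terms in \eqref{eq:orientation}.

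The bundle maps $W^u(S_i')\to W^u(S_i)$ and $\M(S_i',S_k')\to\M(S_i,S_k)$ are therefore orientation-preserving diffeomorphisms on each fiber. Changing variables in the fibers gives $u_*\pi^*=\pi^*u_*$ in both cases. Together with $l\circ\pi=\pi\circ l$ and $d\pi^*=\pi^*d$, this yields the two identities.
\end{proof}

\section{The double complex of a Morse Lie groupoid morphism}\label{S:5}

We return to the setting of Subsection~\ref{S:2.3}, with $F_1$ a Morse Lie groupoid morphism covering $f$. The following is \cite[Assumption~9.4]{OV}, with the redundant self-indexing condition omitted.

\begin{assumption}\label{Standing}
The triple $(M,f,\eta^{(0)})$ is admissible and every $G^{(n)}$ is orientable.
\end{assumption}

\subsection{The double complex}

By Lemma~\ref{Natural} and induction on $n$, each triple $(G^{(n)},F_n,\eta^{(n)})$ is admissible. Its critical manifold $G_i^{(n)}$ of index $i$ consists of the strings whose vertices lie in $S_i$. We thus have complexes and maps
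$$C^p(G^{(n)})=\bigoplus_{i+j=p}\Omega^j(G_i^{(n)};o_i),\qquad \overline\delta=\sum_{k=0}^n(-1)^k(d_k^n)^*:C^p(G^{(n-1)})\to C^p(G^{(n)}).$$
The pullbacks of Lemma~\ref{Natural} are functorial by the chain rule, so the simplicial identities give $\overline\delta^{\,2}=0$. The same lemma gives $\partial\overline\delta=\overline\delta\partial$.

\begin{definition}
The \textbf{groupoid Morse cohomology} $H_T^\bullet(G,\partial_T)$ is the total cohomology of the double complex $(C^\bullet(G^{(\bullet)}),\partial,\overline\delta)$, where $\partial_T=\overline\delta+(-1)^n\partial$ on $C^\bullet(G^{(n)})$.
\end{definition}

Call an orientation of $\nu_-(S_i)$ \textbf{invariant} if its pullbacks to $\nu_-(G_i^{(1)})$ by the source and target maps agree. Any two vertices of a string are joined by an arrow, so in that case all vertex maps $G^{(n)}\to M$ induce the same orientation of $\nu_-(G_i^{(n)})$. Invariant orientations therefore trivialize the bundles $o_i$ compatibly with all face maps. The cochains become ordinary forms, $\overline\delta$ becomes the ordinary simplicial differential, and we get exactly the double complex of \cite[s.~9.2]{OV}.

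\begin{theorem}\label{Main}
Let $G\rr M$ be a proper Lie groupoid over a compact manifold, with a Morse Lie groupoid morphism and groupoid metrics satisfying Assumption~\ref{Standing}. Then integration over unstable manifolds induces an isomorphism
$$H^\bullet_{dR}(G)\cong H_T^\bullet(G,\partial_T).$$
\end{theorem}

\begin{proof}
The maps $\Psi:\Omega^\bullet(G^{(n)})\to C^\bullet(G^{(n)})$ satisfy $\Psi d=\partial\Psi$ by Proposition~\ref{Chain} and $\Psi\delta=\overline\delta\Psi$ by Lemma~\ref{Natural}. They form a morphism of double complexes, which is a quasi-isomorphism on each column by Proposition~\ref{Quasi}.

In both total complexes the columns with $n>m$ form a subcomplex. By the five lemma and induction on $m$, the map induced by $\Psi$ between the quotients is a quasi-isomorphism. Since the subcomplexes lie in total degrees greater than $m$, passing to the quotients does not change the cohomology in degrees less than $m$. As $m$ is arbitrary, the theorem follows.
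\end{proof}

\begin{remark}
We never used that the critical manifolds are orbits. The theorem therefore holds for every basic Morse--Bott function satisfying Assumption~\ref{Standing}.
\end{remark}

\subsection{The role of orientations}

We close by showing that the bundles $o_i$ cannot be dropped when the orientations are not invariant. The phenomenon is familiar for orbifolds \cite{H,CH}.

\begin{example}\label{Reflection}
Let $\mathbb Z_2$ act on $S^1\subset\mathbb C$ by conjugation, let $G$ be the action groupoid, and take $f(z)=\operatorname{Re}z$. Give each component of $G^{(n)}=\mathbb Z_2^n\times S^1$ the round metric. Assumption~\ref{Standing} holds. On each circle the two flow lines from the maximum to the minimum have opposite signs, so $\partial=0$.

If $\overline\delta$ is defined by pulling back ordinary forms, then both nonzero rows of the double complex are the bar complex of $\mathbb Z_2$ with trivial real coefficients. The total cohomology is then $\R$ in degrees $0$ and $1$, whereas
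$$H^1_{dR}(G)=H^1(S^1;\R)^{\mathbb Z_2}=0.$$
The cause is that conjugation reverses $\nu_-$ at the maximum. With the bundles $o_i$ in place, the row of the maximum is the bar complex with coefficients in the sign representation. That complex is acyclic, in agreement with Theorem~\ref{Main}.
\end{example}

\end{document}
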